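\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\qdet}{\mathrm{det}_q}
\newcommand{\tr}{\triangleright}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\bullet$\par\medskip}
\newcommand{\remark}[1]{\par\medskip\noindent{\bf Remark#1.} }
\begin{document}

\begin{center}
{\Large ANTI-BRST OPERATOR FOR QUANTUM LIE ALGEBRAS\\[2pt]
AND HODGE DECOMPOSITION ON QUANTUM GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\begin{center}ABSTRACT\end{center}

We determine when the BRST operator of a connected bicovariant calculus, on a Hopf algebra of countable dimension, has a bi-invariant anti-BRST partner that gives a direct Hodge decomposition. The Hopf algebra must be cosemisimple and the quantum Lie algebra must have a regular Casimir element, and these conditions suffice. Without invariance, a partner exists whenever the vector fields generate a finite-dimensional algebra. Together the two results give a Hodge decomposition for every standard calculus on every simple quantum group, at every value of $q$. For $U_q(gl(N))$, $N\ge2$, the decomposition formulated by Isaev and Ogievetsky holds exactly when $q$ is not a root of unity. At roots of unity we compute the cohomology by a Cartier isomorphism and confirm a prediction of Gomez and Majid.

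\section{Introduction}

A bicovariant differential calculus on a Hopf algebra \cite{Wor} determines a quantum Lie algebra of vector fields. Isaev and Ogievetsky \cite{IO} expressed the differential through a BRST operator $Q$, given by a recurrence. An explicit solution and a proof of nilpotency followed in \cite{IO2,GIO}. The other half of the theory was developed in \cite{IO} only for $U_q(gl(N))$. There an anti-BRST operator $Q^*$ was found, and a Hodge theorem was formulated: each polynomial form is a sum of a harmonic, a $Q$-exact and a $Q^*$-exact form. No restriction on $q$ was stated, and the proof was left to analogy with Lie algebras.

Heckenberger and Sch\"uler \cite{HS} proved a direct Hodge decomposition for the $N^2$-dimensional calculi on $GL_q(N)$ and $SL_q(N)$, with $q$ transcendental and a regularity condition in the $GL$ case. For orthogonal and symplectic quantum groups their Laplacian has harmonic forms that are not closed, so they obtained only a restricted decomposition. Kustermans, Murphy and Tuset \cite{KMT} treated $*$-calculi on compact quantum groups by means of a positive inner product. For the reduction of cohomology to invariant forms see also \cite{BB}. At roots of unity, Gomez and Majid \cite{GM} computed the cohomology of the reduced $SL_q(2)$ for the orders $3,5,7$ and predicted the answer for all odd orders. They also observed that their codifferential gives no Hodge decomposition at order $3$.

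Here we construct the anti-BRST operator for general quantum Lie algebras. Like $Q$, it is required to be a series in ghosts and anti-ghosts whose coefficients are polynomials in functions and vector fields. Theorem 1 gives a necessary and sufficient condition for a bi-invariant operator of this kind to produce a direct Hodge decomposition. Theorem 2 covers roots of unity, without invariance. Neither uses positivity or finite height. Corollary 1 combines them for all Cartan types and all $q$. For $U_q(gl(N))$ we then compute the cohomology at all roots of unity (Theorem 3) and find the exact range of validity of the theorem of \cite{IO} (Theorem 4). We do not compute the cohomology outside type $A$.

Section 2 sets up the Cartan calculus. The anti-BRST operators are constructed in Section 3. Section 4 is devoted to $U_q(gl(N))$.

\section{Quantum Lie Algebras and Cartan Calculus}

\subsection{Forms and vector fields}

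Let $A$ be a complex Hopf algebra with bijective antipode. Let $\Omega=\bigoplus_k\Omega^k$ be the Woronowicz exterior algebra of a finite-dimensional bicovariant calculus on $A$. We use the following standard facts \cite{Wor,Brz,KS}. The algebra $\Omega$ is a differential graded Hopf algebra with $\Omega^0=A$. If $\Lambda$ is the algebra of left-invariant forms, then each $\Lambda^k$ is finite-dimensional and multiplication $\Lambda\otimes A\to\Omega$ is bijective. The BRST operator acts on forms as the differential, and we write $Q$ or $d$ for this action.

For $u\in A^*$ put $u\tr a=a_{(1)}u(a_{(2)})$. A basis $\omega^i$ of $\Lambda^1$ defines vector fields $\chi_i\in A^*$ by
\[
da=\sum_i\omega^i\,(\chi_i\tr a).
\]
These are the fields $\widetilde\chi_i$ of \cite{IO}. They generate a unital algebra $\U$. By the Leibniz rule $\U$ lies in the Hopf dual $A^\circ$ and $\Delta\U\subset A^\circ\otimes\U$. Hence the operators $b\mapsto a\,(u\tr b)$, with $a\in A$ and $u\in\U$, span an algebra $\D$ of operators on $A$. Put
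\[
\U^+=\{u\in\U:u(1)=0\}=\sum_i\chi_i\,\U,\qquad Z=\{a\in A:da=0\}.
\]
The calculus is {\it connected} if $Z=\C$.

Extend each $u\in A^*$ by zero to $\Omega$, and put $u^R=(\id\otimes u)\Delta$ and $u^L=(u\otimes\id)\Delta$. These operators commute with $Q$. Define functionals $\gamma_i$, supported in degree one, by $\gamma_i(\omega^ja)=\delta_i^j\epsilon(a)$. The inner derivatives
\[
\iota_i=(\id\otimes\gamma_i)\Delta,\qquad \iota'_i=(\gamma_i\otimes\id)\Delta
\]
are taken with the usual sign rule, and are right $A$-linear. Since $\gamma_i\circ d=\chi_i$ and $\Delta d=(d\otimes\id+\id\otimes d)\Delta$, we have the Cartan identities
\begin{equation}\label{cartan}
[Q,\iota_i]_+=\chi_i^R,\qquad [Q,\iota_i']_+=\chi_i^L .
\end{equation}
The definition of the wedge product through antisymmetrizers is equivalent to the following property:
\begin{equation}\label{W}
\mbox{a form of positive degree killed by all $\iota_i$ is zero.}
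\end{equation}

\subsection{Local operators}

\begin{lemma}\label{local}
For a homogeneous operator $X$ on $\Omega$ the following are equivalent.
\begin{itemize}
\item[(i)] On each $\Omega^k$, $X$ is a finite sum of products of $Q$ and homogeneous right $A$-linear maps.
\item[(ii)] On each $\Lambda^k\otimes A$, $X$ is a matrix with entries in $\D$.
\item[(iii)] $X=\sum_{k\ge0}X_{(k)}$, where $X_{(k)}$ is a finite sum of terms $\psi\,u^R\,\iota_{i_1}\cdots\iota_{i_k}$ with $\psi\in\Omega$ and $u\in\U$.
\end{itemize}
\end{lemma}

\begin{proof}
The Leibniz rule gives (i)$\Rightarrow$(ii), and (\ref{cartan}) gives (iii)$\Rightarrow$(i). Assume (ii). The $\iota_i$ preserve $\Lambda$. By (\ref{W}), their products of length $k$ span the dual space of $\Lambda^k$. Thus $X$ agrees on $\Omega^k$ with an expression $X_{(k)}$ as in (iii), and this expression kills forms of lower degree. Subtracting such expressions successively for $k=0,1,\dots$ gives (iii).
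\end{proof}

We call such operators {\it local}. The series (iii) has the same shape as the BRST operator of \cite{IO}, and it is finite when $\Lambda$ is finite-dimensional. An operator is {\it bi-invariant} if it commutes with both coactions of $A$. A bi-invariant $X\in\D$ equals $u\,\tr$, where $u=\epsilon\circ X$ belongs to $\U$ and is central in $A^*$.

\begin{lemma}\label{average}
Let $A$ be cosemisimple. There is a linear projection $X\mapsto\overline X$ from local operators onto bi-invariant local operators such that $\overline{QX}=Q\overline X$ and $\overline{XQ}=\overline XQ$.
\end{lemma}

\begin{proof}
The two coactions form one multiplicative right coaction $\varrho(\psi)=\psi_{[0]}\otimes\psi_{[1]}$ of the cosemisimple Hopf algebra $A^{\rm cop}\otimes A$. Let $\int$ be its Haar functional. The usual average is
\[
\overline X=(\id\otimes\textstyle\int)\widehat X,\qquad
\widehat X(\psi)=\varrho(X\psi_{[0]})\,(1\otimes S\psi_{[1]}).
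\]
Only its locality needs proof. It suffices to show that on each $\Omega^k$ we have a finite sum $\widehat X=\sum X_j\otimes c_j$ with local $X_j$. This equation is equivalent to $\varrho X=(\sum X_j\otimes c_j)\varrho$, so the property passes to products. It is clear for $Q$. If $X$ is right $A$-linear, then $\widehat X(\psi a)=\widehat X(\psi)(a\otimes1)$, and the property follows because $\Omega^k$ is finitely generated over $A$.
\end{proof}

An {\it anti-BRST operator} is a local operator $Q^\dagger$ of degree $-1$ with $(Q^\dagger)^2=0$. Its Laplacian is $\Box=QQ^\dagger+Q^\dagger Q$. We say that $Q^\dagger$ is {\it of Hodge type} if
\begin{equation}\label{hodge}
\Omega=\ker\Box\oplus Q\Omega\oplus Q^\dagger\Omega .
\end{equation}
In that case $Q$ and $Q^\dagger$ vanish on $\ker\Box$, because they preserve it. Also $QQ^\dagger\psi=0$ implies $\Box Q^\dagger\psi=0$, and hence $Q^\dagger\psi=0$. So $\ker Q=\ker\Box\oplus Q\Omega$, and every cohomology class has exactly one harmonic representative.

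\section{Anti-BRST Operator for Quantum Lie Algebras}

\subsection{The bi-invariant operator}

A {\it Casimir element} is an element $z\in\U^+$ that is central in $A^*$. It acts on each irreducible comodule $V$ by a scalar $z(V)$. We call $z$ {\it regular} if $z(V)\ne0$ for every nontrivial $V$.

\begin{theorem}\label{main}
Let $A$ have at most countable dimension. The following are equivalent.
\begin{itemize}
\item[(a)] The calculus is connected and has a bi-invariant anti-BRST operator of Hodge type.
\item[(b)] $A$ is cosemisimple and there is a regular Casimir element.
\end{itemize}
When they hold, all harmonic forms are bi-invariant.
\end{theorem}

\begin{proof}
Assume (a). Then $A=\C\oplus Q^\dagger\Omega^1$ as a bicomodule. The projection onto $\C$ is a Haar functional, so $A$ is cosemisimple. The restriction of $\Box$ to $A$ is bi-invariant and local, so it equals $z\,\tr$ for a central $z\in\U$. Its kernel is $\C$, so $z$ is a regular Casimir element.

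Assume (b), and let $z$ be regular. Since $z$ kills $Z$, the calculus is connected. Decompose $\Omega$ into isotypic components $\Omega_{V,W}$ for the two coactions. There are countably many, and each is finite-dimensional in every degree. Let $I=\Omega_{\C,\C}$ be the space of bi-invariant forms, and let $\Omega'$ be the sum of the other components. For a central $u\in\U$, the local operators $u^L$ and $u^R$ are scalars on each component. They therefore commute with all bi-invariant operators.

{\it Step 1: a homotopy away from $I$.} We start from the Casimir argument of Chevalley and Eilenberg \cite{CE}. Write $z=\sum\chi_iu_i$. By (\ref{cartan}),
\[
z^R=\Bigl[Q,\sum\iota_iu_i^R\Bigr]_+,\qquad z^L=\Bigl[Q,\sum u_i^L\iota_i'\Bigr]_+ .
\]
Put $C=z^L+\tau z^R$. For $\tau$ outside a countable set, $C$ is invertible on $\Omega'$. It is zero on $I$. Lemma \ref{average} gives a bi-invariant local operator $h$ of degree $-1$ with
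\[
[Q,h]_+=C .
\]
In particular $\Omega'$ is acyclic. The differential need not vanish on $I$, so $I$ requires a second operator.

{\it Step 2: an operator adapted to $I$.} Write $I^k=K^k\oplus QI^{k-1}\oplus F^k$, where the first two summands make up the closed forms. Let $s:I\to I$ vanish on $K\oplus F$ and invert $Q:F\to QI$. Extend $s$ by zero to the other isotypic components of $\Lambda$, and then extend it right $A$-linearly. This gives bi-invariant maps $p_k:\Omega^{k+1}\to F^k\otimes A$ which kill $F^{k+1}\otimes A$.

The operator $m_k=p_kQ$ on $F^k\otimes A$ is bi-invariant and local, so it is a matrix of central elements of $\U$. It is the identity on $F^k\otimes1$. Let $g_k=\det m_k$ (with $g_k=1$ if $F^k=0$), and put $s_k=\mathrm{adj}(m_k)\,p_k$. Then
\[
s_{k-1}s_k=0,\qquad s_kQs_k=g_k^Ls_k,
\]
and on $I$ we have $g_k^L=1$ and $s_k=s$.

For $\tau_k$ outside a countable set, $G_k=g_k^L+\tau_kC^2$ is invertible on all of $\Omega$. Define $b=G_k^{-1}s_k$ on $\Omega^{k+1}$, and put $\pi=1-[Q,b]_+$. Then $b^2=0$, the operator $\pi$ commutes with $Q$, and
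\begin{equation}\label{pib}
\pi b=b\pi=b-bQb=\tau_kC^2G_k^{-1}\,b\qquad\mbox{on }\Omega^{k+1}.
\end{equation}

{\it Step 3: joining the two.} Put $b'=b+b\pi$, and on $\Omega'$ put $\eta=b'+C^{-1}\pi h\pi$. Then
\[
[Q,\eta]_+=(1-\pi)+(1-\pi)\pi+\pi^2=1 .
\]
So $\Omega'=Q\Omega'\oplus\eta Q\Omega'$, and $Q\eta$ is the projection onto the first summand. For $c\in\C$ consider the operator
\[
B=\eta\,(Qb+cC^3)\,Q\eta\qquad\mbox{on }\Omega' .
\]
For $c$ outside a countable set, $Qb+cC^3$ is invertible on $Q\Omega'$. Then $B$ kills $\eta Q\Omega'$ and maps $Q\Omega'$ bijectively onto $\eta Q\Omega'$.

The factors $C^{-1}$ in $B$ cancel. Indeed, (\ref{pib}) gives on $\Omega^{k+1}\cap\Omega'$
\begin{align*}
B={}&(b'+\tau_kCG_k^{-1}\pi h)\,QbQ\,(b'+\tau_kCG_k^{-1}h\pi)\\
&+cC\,(Cb'+\pi h\pi)\,Q\,(Cb'+\pi h\pi).
\end{align*}
Use this formula to define $B$ on all of $\Omega^{k+1}$. On $I$ it reduces to $sQsQs=s$.

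In each degree the formula contains only finitely many factors $G_j^{-1}$. Multiply $B$, degree by degree, by a monomial in the $G_j$ that clears them. The result $Q^\dagger$ is local and bi-invariant. On each component and in each degree it is a nonzero multiple of $B$.

Put $Y=F\oplus\eta Q\Omega'$. Then $\Omega=K\oplus Q\Omega\oplus Y$. The operator $Q$ kills the first two summands and maps $Y$ bijectively onto $Q\Omega$. The operator $Q^\dagger$ kills $K\oplus Y$ and maps $Q\Omega$ bijectively onto $Y$. Hence $(Q^\dagger)^2=0$, $\ker\Box=K$, and (\ref{hodge}) holds.

Finally, for any bi-invariant operator of Hodge type, $\ker\Box$ is isomorphic to the cohomology as a bicomodule. Since $\Omega'$ is acyclic, $\ker\Box\subset I$.
\end{proof}

\remark{} The implication (a)$\Rightarrow$(b) used only degree zero. Thus, for a connected calculus, the only obstruction to a bi-invariant Hodge decomposition already appears on functions.

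\subsection{Finite-dimensional algebras of vector fields}

We need a theorem of Skryabin \cite[Theorem 6.1]{Sk}. Let $\mathcal H$ be a weakly finite Hopf algebra, meaning that one-sided inverses of square matrices over $\mathcal H$ are two-sided. Then a finite-dimensional right coideal subalgebra of $\mathcal H$ is Frobenius, and all left and right relative Hopf modules over it are free.

This applies to $\U\subset(A^\circ)^{\rm cop}$ when $\dim\U<\infty$, since $A^\circ\subset A^*$ embeds in a product of finite-dimensional algebras. In particular, a nonzero left ideal $\mathcal I\subset\U$ with $\Delta\mathcal I\subset A^\circ\otimes\mathcal I$ is free, and so equals $\U$.

\begin{theorem}\label{finite}
Let $\dim\U<\infty$. Then every homogeneous right $Z$-linear operator on $\Omega$ is local, and there is an anti-BRST operator of Hodge type. If $A$ is cosemisimple, it can be chosen bi-invariant.
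\end{theorem}

\begin{proof}
Bicovariance and the identities
\[
dS(a)=-S(a_{(1)})\,da_{(2)}\,S(a_{(3)}),\qquad
dS^{-1}(a)=-S^{-1}(a_{(3)})\,da_{(2)}\,S^{-1}(a_{(1)})
\]
show that $Z$ is a Hopf subalgebra with bijective antipode. All local operators are right $Z$-linear.

{\it Step 1: $\D=\mathrm{End}_Z(A)$.} Since $\U$ is Frobenius, it contains $\vartheta\ne0$ with $\U^+\vartheta=0$. Then $\vartheta\tr A\subset Z$. The operators $b\mapsto a\,(\vartheta\tr(a'b))$ therefore span a left ideal $\mathcal J$ of $\mathrm{End}_Z(A)$, and $\mathcal J\subset\D$. The set $\mathcal I=\{u\in\U:u\,\tr\in\mathcal J\}$ is a left ideal containing $\vartheta$. The identity
\[
S(a_{(1)})\,\bigl(u\tr(a_{(2)}b)\bigr)=u_{(1)}(a)\;u_{(2)}\tr b
\]
shows that $\Delta\mathcal I\subset A^\circ\otimes\mathcal I$. So $\mathcal I=\U$ and $1\in\mathcal J$. Hence $\mathrm{End}_Z(A)=\D$, which proves the first assertion.

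An expression for $1$ in $\mathcal J$ is a pair of finite dual bases. Thus $A$ is finitely generated and projective as a right $Z$-module. Applying $S$, we see that it is also projective as a left $Z$-module.

{\it Step 2: the complex splits over $Z$.} The right $Z$-module $M=\Omega^{k+1}/Q\Omega^k$ is finitely presented, and it has a compatible left coaction $m\mapsto m_{(-1)}\otimes m_{(0)}$ of $A$. We show that it is flat by the standard argument for Hopf modules (cf.\ \cite{MW}).

For a left $Z$-module $V$, give $A\otimes V$ the diagonal action. This module is projective, because $A$ is projective and $Z\otimes V$ is free. There is a natural isomorphism
\[
M\otimes_Z(A\otimes V)\to A\otimes(M\otimes_ZV),\qquad
m\otimes a\otimes v\mapsto m_{(-1)}a\otimes m_{(0)}\otimes v,
\]
with inverse $a\otimes m\otimes v\mapsto m_{(0)}\otimes S^{-1}(m_{(-1)})a\otimes v$. A short exact sequence of modules $V$ gives a split sequence of modules $A\otimes V$. Therefore $M\otimes_Z-$ is exact.

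Being flat and finitely presented, $M$ is projective. So $Q\Omega^k$ is a direct summand of $\Omega^{k+1}$, and it is projective too. Hence there is a right $Z$-linear operator $x$ of degree $-1$ with $QxQ=Q$. It is local by Step 1. If $A$ is cosemisimple, replace $x$ by $\overline x$.

{\it Step 3.} Put $x'=xQx$ and $Q^\dagger=x'(1-x'Q)$. From $Qx'Q=Q$ and $x'Qx'=x'$ we obtain
\[
(Q^\dagger)^2=0,\qquad QQ^\dagger Q=Q,\qquad Q^\dagger QQ^\dagger=Q^\dagger .
\]
Thus $QQ^\dagger$ and $Q^\dagger Q$ are orthogonal idempotents with images $Q\Omega$ and $Q^\dagger\Omega$. This gives (\ref{hodge}).
\end{proof}

\subsection{Quantum groups}

Let $G$ be a connected simple complex algebraic group, and let $A=Fun(G_q)$. At roots of unity we take the algebra dual to Lusztig's divided power form \cite{Lu}. Fix the root of $q$ needed for the universal $R$-matrix $\mathcal R$, and put $l(a)=(a\otimes\id)(\mathcal R_{21}\mathcal R)$. Write $A_W$ for the span of the matrix coefficients of a finite-dimensional comodule $W$.

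The {\it standard calculi} \cite{Ju,BS,KS} have quantum Lie algebras spanned by the elements
\[
\zeta\,l(a)-\epsilon(a)1,\qquad a\in A_W .
\]
Here $(W,\zeta)$ runs over a finite set of pairs, and $\zeta\in A^*$ is the central character defined by an element of the centre of $G$. Other conventions apply the antipode to this space or invert $q$, which does not affect the argument below. For generic $q$ and simply connected $G$, all finite-dimensional bicovariant calculi are standard \cite{BS}. The calculus of \cite{IO} arises in the same way from $G=GL(N)$, with $\zeta=1$ and $W$ the vector representation or its dual.

\begin{corollary}\label{groups}
For every $q\in\C^\times$, every standard calculus on $Fun(G_q)$ has an anti-BRST operator of Hodge type. If $q$ is not a root of unity, the operator can be chosen bi-invariant. The same holds for the calculus of \cite{IO} on $GL_q(N)$ with $q^2\ne1$.
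\end{corollary}

\begin{proof}
We use the standard identity $l(A_W)\,l(A_{W'})=l(A_{W\otimes W'})$.

Let $q$ be a root of unity. In the product formula for $\mathcal R$, the coefficient of $F_\alpha^{(n)}\otimes E_\alpha^{(n)}$ contains $\prod_{j\le n}(q_\alpha^j-q_\alpha^{-j})$, which vanishes for large $n$. The Cartan factor depends only on a finite quotient of the weight lattice. So $\mathcal R$ has finite rank, and $l(A)$ is a finite-dimensional algebra. The characters $\zeta$ lie in a finite group. Hence $\dim\U<\infty$ and Theorem \ref{finite} applies.

Let $q$ not be a root of unity, so that $A$ is cosemisimple. If all the $W$ are trivial comodules, Theorem \ref{finite} applies again. Otherwise fix a pair $(W,\zeta)$ with $W$ nontrivial. For any $W'$, the space $l(A_{W'})$ contains a central element that acts on the irreducible comodule $V_\mu$ by $\sum_\nu q^{2(\nu,\mu+\rho)}$, where $\nu$ runs over the weights of $W'$ with multiplicity \cite{Dr}. The $n$th power sum of the weights of $W$ is an integer combination of characters of summands of $W^{\otimes n}$. Since $\U\supset\zeta^nl(A_{W^{\otimes n}})$, we obtain Casimir elements $z_n$ with
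\[
z_n(V_\mu)=\sum_\nu\bigl(\zeta(V_\mu)^nq^{2n(\nu,\mu+\rho)}-q^{2n(\nu,\rho)}\bigr),
\]
where $\nu$ now runs over the weights of $W$.

Suppose $z_n(V_\mu)=0$ for $1\le n\le\dim W$. By Newton's identities, the multisets $\{\zeta(V_\mu)q^{2(\nu,\mu+\rho)}\}$ and $\{q^{2(\nu,\rho)}\}$ coincide. As $\zeta$ has finite order and $q$ does not, the multisets $\{(\nu,\mu+\rho)\}$ and $\{(\nu,\rho)\}$ coincide. The quadratic form $\sum_\nu(\nu,x)^2$ is a positive multiple of $|x|^2$. This follows from Weyl invariance for simple $G$, and is immediate in the $GL(N)$ case. So $|\mu+\rho|=|\rho|$, and $\mu=0$ because $\mu$ is dominant.

There are countably many $\mu$, so a generic linear combination of these $z_n$ is regular. Theorem \ref{main} applies.
\end{proof}

\section{Cohomology and Hodge Decomposition for $U_q(gl(N))$}

\subsection{The differential algebra}

Put $\lambda=q-q^{-1}$, and let $R$ be the matrix $\hat R$ of \cite{IO}. It is symmetric, satisfies $R^2=\lambda R+1$, and is given by
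\[
R\,|ik\rangle=q^{\delta_{ik}}|ki\rangle\quad(i\ge k),\qquad
R\,|ik\rangle=|ki\rangle+\lambda|ik\rangle\quad(i<k).
\]
Let $P_q$ be the differential algebra generated by the entries $t_{ij}$ of $T$ and $\xi_{ij}$ of $\xi=dT$, with relations
\begin{equation}\label{rel}
RT_1T_2=T_1T_2R,\qquad T_1\xi_2=R\,\xi_1T_2R,\qquad
\xi_1\xi_2=-R\,\xi_1\xi_2R,\qquad \xi_{ij}^2=0 .
\end{equation}
The last relation follows from the third unless $q^2=-1$. The quantum determinant commutes with $T$ and satisfies $\qdet\,\xi=q^2\xi\,\qdet$. Put $\Omega_q=P_q[\qdet^{-1}]$ and $\omega=T^{-1}\xi$. This is the de Rham complex of \cite{IO}. For generic $q$, the algebra $P_q$ has the classical Hilbert series \cite{Man,Mal,Ts}.

Order the pairs $\alpha=(i,j)$ lexicographically. Let $P_\alpha$ be the complex with basis $t_\alpha^n$, $t_\alpha^n\xi_\alpha$ ($n\ge0$) and differential
\[
d\,t_\alpha^n=(n)_q\,t_\alpha^{n-1}\xi_\alpha,\qquad (n)_q=1+q^{-2}+\dots+q^{-2(n-1)} .
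\]

\begin{lemma}\label{pbw}
Ordered multiplication $\bigotimes_\alpha P_\alpha\to P_q$ is an isomorphism of complexes. This holds over $\C[q^{\pm1}]$ and at every $q\in\C^\times$.
\end{lemma}

\begin{proof}
The relations give $t_\alpha\xi_\alpha=q^2\xi_\alpha t_\alpha$, so the map is a chain map by the Leibniz rule.

Consider a product of two generators with indices $(k,l)>(i,j)$, in that order. Suppose $k>i$, so that $\langle ki|R=\langle ik|$. The first three relations (\ref{rel}) express products of types $tt$, $t\xi$ and $\xi\xi$ through products whose first factor is in row $i$. The relation $\xi_1T_2=R^{-1}T_1\xi_2R^{-1}$ reduces the type $\xi t$ to these. If $k=i$ and $l>j$, we have
\[
t_{il}t_{ij}=q^{-1}t_{ij}t_{il},\qquad t_{il}\xi_{ij}=q\,\xi_{ij}t_{il},\qquad
\xi_{il}\xi_{ij}=-q\,\xi_{ij}\xi_{il},
\]
and $\xi_{il}t_{ij}=q^{-1}t_{ij}\xi_{il}-\lambda\,\xi_{ij}t_{il}$.

Each replacement lowers the sequence of indices of a word lexicographically. So the ordered monomials span over $\C[q^{\pm1}]$. They are independent by the generic Hilbert series. Hence they form a basis, which survives every specialization.
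\end{proof}

The same count shows that $P_q$ is free over the domain of quantum matrices, so $P_q\subset\Omega_q$. Since there is no torsion over $\C[q^{\pm1}]$, the Hopf structure and the operator identities known for generic $q$ specialize to all $q$ with $\lambda\ne0$.

Assume $\lambda\neq0$. In \cite{IO} the inner derivatives form a matrix $J$, and the Lie derivatives form the matrix $[Q,J]_+=\lambda^{-1}(1-L)$. They satisfy $J\cdot1=0$, $L\cdot1=1$ and
\begin{equation}\label{LJ}
\begin{array}{lll}
L_1T_2=T_2RL_2R,& J_1T_2=T_2RJ_2R,&\omega_1T_2=T_2R^{-1}\omega_2R^{-1},\\[3pt]
L_1\xi_2=\xi_2RL_2R,& J_1\xi_2=-\xi_2RJ_2R-T_2R .&
\end{array}
\end{equation}
We write $R_k=R_{k,k+1}$. The next lemma shows that $\Omega_q$ is the Woronowicz algebra also at roots of unity, so that Section 3 applies to it.

\begin{lemma}
Property (\ref{W}) holds in $\Omega_q$.
\end{lemma}

\begin{proof}
Use (\ref{LJ}), move $T$ to the left by (\ref{rel}), and apply the braid relation. This gives
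\[
J_0(\xi_1\cdots\xi_n)=\sum_{k=1}^n(-1)^kR_{k-1}^{-1}\cdots R_1^{-1}\;T_1R_0\;\xi_2\cdots\xi_n\;R_1\cdots R_{k-1}.
\]
The $\xi_\alpha$ are a basis of the right $A$-module $\Omega^1$, and the entries of $J$ are a basis of its dual. Let $\partial_\alpha$ be the left $A$-linear combinations of the entries of $J$ with $\partial_\alpha\xi_\beta=\delta_{\alpha\beta}$. With $e_\alpha$ a matrix unit, we obtain
\[
\partial_\alpha(\xi_1\cdots\xi_n)=\sum_{k=1}^n(-1)^{k-1}R_{k-1}^{-1}\cdots R_1^{-1}\,(e_\alpha)_1\,\xi_2\cdots\xi_n\,R_1\cdots R_{k-1}.
\]

For this proof, order the pairs by increasing row and, within a row, by decreasing column. The monomials $\xi_{\beta_1}\cdots\xi_{\beta_n}$ with $\beta_1<\dots<\beta_n$ span $\Omega^n$ over $A$. Write $\beta_k=(i_k,j_k)$, and take the corresponding entry of the last formula. Since $i_1\le\dots\le i_n$, the matrices on the left only move $i_k$ to the first place, up to a scalar. If $i_k=i_1$, then $j_1>\dots>j_k$, and the matrices on the right only move $j_k$ to the first place. So the terms with $k\ge2$ vanish unless $\alpha>\beta_1$. Therefore
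\[
\partial_\alpha(\xi_{\beta_1}\cdots\xi_{\beta_n})=\delta_{\alpha\beta_1}\,\xi_{\beta_2}\cdots\xi_{\beta_n}\qquad(\alpha\le\beta_1).
\]
Given a nonzero form, apply $\partial_\alpha$ for the least first index that occurs in it, and repeat. The result is a nonzero function.
\end{proof}

\subsection{Cohomology at roots of unity}

\begin{theorem}\label{cartier}
Let $q^2$ be a primitive root of unity of order $\ell\ge2$, and put $q_0=q^{\ell^2}=\pm1$. Then
\[
t_{ij}\mapsto[\,t_{ij}^\ell\,],\qquad dt_{ij}\mapsto[\,t_{ij}^{\ell-1}dt_{ij}\,]
\]
defines an isomorphism of graded algebras $\Omega_{q_0}\to H(\Omega_q)$. In particular, $H^k(\Omega_q)$ is free of rank $\binom{N^2}{k}$ over $Z\cong Fun(GL_{q_0}(N))$.
\end{theorem}

For $q_0=1$ the left side is the algebra of classical algebraic forms on $GL(N)$. The map is an analogue of the Cartier isomorphism in characteristic $p$, and in degree zero it is the quantum Frobenius map \cite{PW}. Related computations for quantum affine space are in \cite{GH}.

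\medskip
\begin{proof}
Put $x_\alpha=t_\alpha^\ell$ and $y_\alpha=t_\alpha^{\ell-1}\xi_\alpha$. We have $(n)_q=0$ exactly when $\ell$ divides $n$. So $H(P_\alpha)$ has the basis $x_\alpha^m$, $x_\alpha^my_\alpha$ ($m\ge0$). By Lemma \ref{pbw} and the K\"unneth formula, the ordered products of these classes form a basis of $H(P_q)$.

We next find the relations. For $\alpha=(i,j)$ and $\beta=(k,l)$ put $n_{\alpha\beta}=\delta_{ik}+\delta_{jl}$. Then
\begin{equation}\label{xt}
x_\alpha t_\beta=q^{\ell n_{\alpha\beta}}\,t_\beta x_\alpha .
\end{equation}
This is immediate except for the diagonal entries of a $2\times2$ submatrix. For those, with $i<k$ and $j<l$, it follows from $[t_{ij}^n,t_{kl}]=\lambda(n)_q\,t_{ij}^{n-1}t_{il}t_{kj}$ and the analogous formula for $t_{kl}^n$. Applying $d$ gives (\ref{xt}) with $\xi_\beta$ in place of $t_\beta$. Hence
\begin{equation}\label{xy}
x_\alpha x_\beta=q_0^{n_{\alpha\beta}}x_\beta x_\alpha,\qquad
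x_\alpha y_\beta=q_0^{n_{\alpha\beta}}y_\beta x_\alpha .
\end{equation}

Now replace $q$ by a variable $v$, and work over the local ring at $v=q$. There $(\ell)_v$ is a uniformizer. By Lemma \ref{pbw}, the Bockstein map $[\psi]\mapsto[(\ell)_v^{-1}d\widetilde\psi\,]$, where $\widetilde\psi$ lifts $\psi$, is a well-defined graded derivation of $H(P_q)$. It sends $x_\alpha$ to $y_\alpha$ and $y_\alpha$ to zero. Applied to the second relation (\ref{xy}), it gives
\[
[y_\alpha][y_\beta]=-q_0^{n_{\alpha\beta}}[y_\beta][y_\alpha].
\]
Also $y_\alpha^2=0$. These are the relations (\ref{rel}) at the parameter $q_0$. We obtain a homomorphism $\Phi:P_{q_0}\to H(P_q)$. It takes a basis to a basis, so it is an isomorphism.

It remains to localize. The summands of $\Delta t_{ij}$ commute up to $q^{\pm2}$, so the $q$-binomial theorem gives $\Delta x_{ij}=\sum_kx_{ik}\otimes x_{kj}$. Thus $\Phi$ is a bialgebra map in degree zero. The element $\qdet^\ell$ is central in $P_q$ and group-like. It is closed, because $\qdet\,d(\qdet)=q^2\,d(\qdet)\,\qdet$. Its preimage under $\Phi$ is therefore group-like of degree $N$. The group-like elements of $Fun(GL_{q_0}(N))$ are the powers of the determinant \cite{PW}, so the preimage is $\det_{q_0}$. Localization at a central closed element commutes with cohomology, which completes the proof.
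\end{proof}

\begin{corollary}
Let $q$ be a primitive root of unity of odd order $\ell>1$ prime to $N$. The de Rham cohomology of the reduced quantum group $SL_q(N)$, with the $N^2$-dimensional calculus induced by $\Omega_q$, is an exterior algebra on $N^2$ generators of degree one.
\end{corollary}

For $N=2$ this is the standard four-dimensional calculus. We get the dimensions $1,4,6,4,1$ for every odd $\ell>1$, as predicted in \cite{GM}.

\medskip
\begin{proof}
The $x_{ij}$ are now central and closed. Let $\overline\Omega=P_q/(x_{ij}-\delta_{ij})$, in which $\qdet^\ell=1$. By Lemma \ref{pbw}, this complex is a tensor product of $N^2$ truncated complexes, each with cohomology spanned by $1$ and $y_\alpha$. So $H(\overline\Omega)$ is the exterior algebra on the $[y_\alpha]$.

Grade $\overline\Omega$ by the total degree in $T$ and $\xi$ modulo $\ell$. All of the cohomology has degree zero. Choose $m$ with $mN\equiv1\pmod\ell$. The part of degree zero is generated by $\omega$ and $T'=\qdet^{-m}T$. The entries of $T'$ generate the reduced $Fun(SL_q(N))$, and $\omega_1T'_2=q^{2m}T_2'R^{-1}\omega_2R^{-1}$. This is the complex in the statement.
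\end{proof}

\remark{} If $q$ is not a root of unity, Step 1 of Theorem \ref{main} gives $H(\Omega_q)=H(\Lambda)=H(I)$. Characters are classical, so $I$ has Poincar\'e polynomial $\prod_{i=1}^N(1+s^{2i-1})$. For transcendental $q$ one has $\dim H(\Lambda)=2^N$ \cite{HS}, and this dimension cannot decrease under specialization. Hence $d=0$ on $I$, and the harmonic forms of Theorem \ref{main} are exactly the bi-invariant forms.

\subsection{The Laplacian of Isaev and Ogievetsky}

The quantum trace of \cite{IO} satisfies
\[
\Tr_{q1}R=q^{2N},\qquad \Tr_{q1}R^{-1}=1,\qquad
\Tr_{q1}(R^{\pm1}X_2R^{\mp1})=\Tr_qX .
\]
Put $c_0=\Tr_q1=(q^{2N}-1)/\lambda$. The anti-BRST operator of \cite{IO} is
\[
Q^*=\lambda^{-1}\,\Tr_q\bigl(JL^{-1}(1+\lambda J\omega)-J\bigr).
\]
Put $U=(1+\lambda\omega J)L^{-1}(1+\lambda J\omega)$. We use three identities from the last subsection of \cite{IO}:
\begin{equation}\label{IO}
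\begin{array}{c}
(Q^*)^2=0,\qquad RU_2R^{-1}\omega_2=\omega_2R^{-1}U_2R,\\[4pt]
\Box:=[Q,Q^*]_+=\lambda^{-2}\,\Tr_q(L+q^{2N}U-2).
\end{array}
\end{equation}
Let $E\subset\Omega_q$ be the space of polynomials in the entries of $T$ and $\omega$. It is graded by the degree in $T$. Its homogeneous pieces are finite-dimensional, and $Q$ and $Q^*$ preserve them. The theorem formulated in \cite{IO} is the equality
\begin{equation}\label{weak}
E=\ker(\Box|_E)+QE+Q^*E .
\end{equation}

\begin{theorem}\label{sharp}
Let $N\ge2$ and $q^2\ne1$.
\begin{itemize}
\item[(a)] The decomposition (\ref{weak}) holds if and only if $q$ is not a root of unity.
\item[(b)] If $q$ is a root of unity, no anti-BRST operator of Hodge type on $\Omega_q$ commutes with the left coaction or with the right coaction.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Put $C_\pm=\Tr_qL^{\pm1}$. These operators are given by central functionals. By (\ref{IO}), $\Tr_qU$ commutes with $\omega$. By (\ref{LJ}), $U_1T_2=T_2R^{-1}U_2R^{-1}$. The last relation (\ref{LJ}) gives $J_2R\,\omega_2\cdot1=-1$, and its quantum trace gives $U\cdot1=q^{-2N}$. So $q^{2N}U=L^{-1}$ on polynomial functions. For $\psi\in\Lambda$ and a polynomial function $a$ we obtain
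\begin{equation}\label{box}
\lambda^2\,\Box(\psi a)=(C_+-c_0)(\psi a)+\psi\,(C_--c_0)a .
\end{equation}
If $q$ is not a root of unity, $\Box$ is therefore a scalar on each isotypic component for the two coactions, as in \cite{HS}. Then $E=\ker\Box\oplus\Box E$, which implies (\ref{weak}).

Conversely, assume (\ref{weak}). Substitute it into itself twice, using that $Q$ and $Q^*$ preserve $\ker\Box$. This gives
\[
E=\ker\Box+QQ^*QE+Q^*QQ^*E\subset\ker\Box+\Box E .
\]
Since the homogeneous pieces are finite-dimensional, $\ker\Box^2=\ker\Box$ on $E$. We show that this fails when $q^2$ has finite order $\ell\ge2$.

For $X=T$ or $X=\xi$, taking quantum traces in (\ref{LJ}) gives
\[
C_+X=XC_++\lambda q^{2N}XL,\qquad C_-X=XC_--\lambda XL^{-1}.
\]
So on a product $w=X_1\cdots X_n$ of such matrices,
\begin{equation}\label{JM}
(C_+-c_0)w=\lambda q^{2N}\,w\sum_{k=1}^nY_k,\qquad
(C_--c_0)w=-\lambda\,w\sum_{k=1}^nY_k^{-1}.
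\end{equation}
Here $Y_k=R_k\cdots R_{n-1}R_{n-1}\cdots R_k$ and $Y_n=1$ are Jucys--Murphy elements.

Let $\mathbf t$ and $\boldsymbol\xi$ be the first rows of $T$ and $\xi$. They satisfy $\mathbf t_1\mathbf t_2R=q\,\mathbf t_1\mathbf t_2$ and $\mathbf t_1\boldsymbol\xi_2=q\,\boldsymbol\xi_1\mathbf t_2R$. Take $n=\ell$ and $w_0=\mathbf t_1\cdots\mathbf t_\ell$. Let $w_m$ be obtained from $w_0$ by replacing $\mathbf t_m$ with $\boldsymbol\xi_m$, so that $dw_0=\sum_mw_m$.

We have $w_0Y_k=q^{2(\ell-k)}w_0$, and the $\ell$th roots of unity sum to zero. So $C_\pm w_0=c_0w_0$. Hence $\Box w_0=0$ and $\Box\,dw_0=0$.

Now consider $w_1$. Since $\boldsymbol\xi_2=\Tr_{q1}(\omega_1\mathbf t_2R)$, its entries are sums of products of entries of $\omega$ with entries of $w_0$. So the second term of (\ref{box}) vanishes on $w_1$. For $k\ge2$ we have $w_1Y_k=q^{2(\ell-k)}w_1$. The Hecke relation gives
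\[
Y_1=1+\lambda\sum_{m=2}^\ell R_1\cdots R_{m-1}\cdots R_1 .
\]
Moreover $w_1R_1\cdots R_{m-1}=q^{1-m}w_m$, and $w_mR_j=q\,w_m$ for $j\le m-2$. Thus
\[
w_1Y_1=w_1+\lambda q^{-1}(dw_0-w_1)=q^{2(\ell-1)}w_1+\lambda q^{-1}dw_0 .
\]
The multiples of $w_1$ in (\ref{JM}) cancel, and $\Box w_1=q^{2N-1}dw_0$. One entry of this equation reads
\[
\Box\bigl(\xi_{11}t_{11}^{\ell-2}t_{12}\bigr)=q^{2N-1}\,d\bigl(t_{11}^{\ell-1}t_{12}\bigr).
\]
The right side is nonzero by Lemma \ref{pbw}, and it is killed by $\Box$. So $\ker\Box^2\ne\ker\Box$, and (\ref{weak}) fails.

(b) An operator of Hodge type commuting with the right coaction gives a right comodule projection $p:A\to Z$. Then $p(a)=\phi(a_{(1)})a_{(2)}$ with $\phi=\epsilon\circ p$. Since $t_{11}^\ell\in Z$, we have $\phi(t_{11}^\ell)=1$.

Take $a=t_{11}^{\ell-1}t_{12}$. Grade $\Omega_q$ by counting the occurrences of each row index; $d$ preserves this grading. The component of $p(a)$ with all row indices equal to $1$ is $\phi(t_{11}^\ell)\,a=a$. So $da=0$, which contradicts Lemma \ref{pbw}. The case of the left coaction follows by transposing $T$, which is an automorphism of the complex exchanging the two coactions.
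\end{proof}

\remark{} Even when $q$ is not a root of unity, the sum (\ref{weak}) need not be direct. Let $N=2$ and $y=q^2+q^{-2}$. The function $t_{11}\qdet^2$ belongs to the Young diagram $(3,2)$, on which the $Y_k$ have eigenvalues $1,1,q^2,q^4,q^{-2}$. By (\ref{box}) and (\ref{JM}), $\Box$ acts on it by $q^2(q+q^{-1})(y^2+y+1)$. If $y$ is a primitive cube root of unity, then $|q|\ne1$, and this function is harmonic but not closed. Corollary \ref{groups} still provides a direct bi-invariant decomposition at these values of $q$.

\end{document}
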